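\documentclass[11pt, leqno, a4paper]{article}
\usepackage{amsmath, amssymb}
\def\enddemo{\hfill$\Box$\par\bigskip}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\newcommand{\an}{{\rm an}}
\newcommand{\nr}{{\rm nr}}
\newcommand{\Sha}{\mathrm{I\!I\!I}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\cX}{{\cal X}}
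\newcommand{\QZ}{\bQ_\ell/\bZ_\ell}

\begin{document}

\title{Counterexamples to Somekawa's conjecture over local and global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Galois symbol on Somekawa's $K$-group of $m\ge 2$ Jacobians fails to be injective over every field with a discrete valuation, modulo every $n>1$ prime to the characteristic. Over every non-archimedean local field and every global field we construct abelian varieties and classes which are not divisible by a given prime $\ell$, but are killed by the Galois symbols modulo all $n$. For Jacobians such classes exist over every number field. Over a $p$-adic field they exist if and only if $m\ge 3$ or $\ell=p$.
\end{abstract}

\section{Introduction}

Let $A_1,\ldots,A_m$ be semi-abelian varieties over a field $K$. Somekawa \cite{So} attached to them a group $K(K;A_1,\ldots,A_m)$ and, for $n$ prime to $\charac K$, a Galois symbol
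\[
h_n: K(K;A_1,\ldots,A_m)/n \lra H^m(K,A_1[n]\otimes\ldots\otimes A_m[n]).
\]
When all $A_i$ are $\bG_m$ this is the norm residue map, which is bijective by the theorem of Rost and Voevodsky. Somekawa conjectured that $h_n$ is injective in general.

Spie{\ss} and Yamazaki \cite{SY} disproved this with a norm one torus. Their construction needs a non-zero class in $H^3(K,\bZ/n\bZ(2))$ together with enough roots of unity. It applies to $2$-local fields, but not to local or global fields. Over $p$-adic fields injectivity is known in many cases of good ordinary or multiplicative reduction (see \cite{RS}, \cite{Ya}, \cite{MR}). Recently Hiranouchi \cite{Hi} found a $p$-adic counterexample. It has $m=2$ and $n=p$ odd, and uses certain supersingular elliptic curves whose $p^2$-torsion is rational.

We show that the conjecture fails over all local and global fields, for all $n$ and $m$. Write $K_m(K;A)$ for $K(K;A,\ldots,A)$ with $m$ copies of $A$. By a {\it pointed curve} we mean a smooth projective geometrically connected curve with a rational point.

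\begin{theo}\label{thm:modn}
Let $K$ be a field with a discrete valuation, let $n>1$ be prime to $\charac K$ and let $m\ge2$. There is a pointed curve over $K$, with Jacobian $J$, such that $h_n$ is not injective on $K_m(K;J)/n$.
\end{theo}

Over finite fields the groups vanish for $m\ge 2$ \cite{Ka}. So a finitely generated field satisfies Somekawa's conjecture if and only if it is finite. Over $\bQ$, for $n=2$, one can take the elliptic curve $y^2=x(x+2)(x+18)$ (Proposition \ref{prop:example}).

One may try to save the conjecture by passing to the limit over $n$, a question which \cite{SY} and \cite{Hi} do not address. For a prime $\ell\ne\charac K$, call $z\in K_m(K;A)$ an {\it $\ell$-phantom} if $\ell z=0$, $z$ is not divisible by $\ell$, and $h_n(z)=0$ for all $n$ prime to $\charac K$.

\begin{theo}\label{thm:ab}
Let $K$ be a non-archimedean local field or an infinite finitely generated field. For every prime $\ell\neq\charac K$ and every $m\ge2$ there is an abelian variety $A$ over $K$ such that $K_m(K;A)$ contains an $\ell$-phantom.
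\end{theo}

\begin{theo}\label{thm:jac}
In each of the following cases there is a pointed curve over $K$, with Jacobian $J$, such that $K_m(K;J)$ contains an $\ell$-phantom:
\begin{itemize}
\item[(a)] $m\ge3$, $K$ has a discrete valuation and $\ell\ne\charac K$;
\item[(b)] $m=2$, $K$ is a number field and $\ell$ is arbitrary;
\item[(c)] $m=2$ and $K$ is a finite extension of $\bQ_\ell$.
\end{itemize}
If $m=2$ and $K$ is a finite extension of $\bQ_p$ with $p\ne\ell$, there is no such curve.
\end{theo}

This settles the question for Jacobians over number fields and $p$-adic fields. We do not decide it for $m=2$ over function fields or over local fields of positive characteristic.

In characteristic $0$, a phantom on the Jacobian of $C$ is a zero-cycle on $C^m$ which is not divisible by $\ell$ and has trivial cycle class modulo every $n$. Over a $p$-adic field it is orthogonal to $\Br(C^m)$. Parimala and Suresh \cite{PS} found such cycles on conic bundles, and Yamazaki \cite{Ya} showed that there are none on products of Mumford curves.

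Here is the idea. We twist a degenerating curve or abelian variety by a finite $\ell$-group $G$ of automorphisms, and take a symbol whose entries are torsion points fixed by $G$. Its Galois symbols are governed by a class in the cohomology of $G$, which we can make small. To see that the symbol is not divisible by $\ell$, we count the points of a zero-cycle which lie over one part of the fixed locus of $G$ in a Berkovich space. This is a non-archimedean version of counting points on the components of a real variety \cite{CTI}, and its justification is an argument from Smith theory. It is related to intersecting with the components of a special fibre, as in \cite{CTS} and \cite{EW}. Components of Galois fixed loci on Berkovich curves also appear in \cite{Pa}. Twisting by cyclic extensions, in the presence of extra roots of unity, is suggested by \cite{SY}.

Section \ref{sec:modn} proves Theorems \ref{thm:modn} and \ref{thm:jac}(a). Section \ref{sec:limit} proves the remaining assertions.

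\section{Counterexamples to Somekawa's conjecture}\label{sec:modn}

\paragraph{Milnor $K$-groups of abelian varieties}
We fix a prime $\ell$ different from the characteristic of the ground field, and $m\ge2$. The absolute Galois group of $K$ is denoted by $\Gamma_K$. For abelian varieties $A_i$ the group $K(K;A_1,\ldots,A_m)$ is generated by multilinear symbols $\{x_1,\ldots,x_m\}_{E/K}$, with $E/K$ finite and $x_i\in A_i(E)$. The relations are the following.
\begin{itemize}
\item[(R1)] $\{x_1,\ldots,N_{E'/E}x_i,\ldots,x_m\}_{E/K}=\{x_1,\ldots,x_i,\ldots,x_m\}_{E'/K}$, where $x_i\in A_i(E')$ and the other entries are defined over $E$.
\item[(R2)] $\sum_x\ord_x(f)\{g_1(x),\ldots,g_m(x)\}_{K(x)/K}=0$, where $x$ runs over the closed points of a regular proper curve $X$, $f\in K(X)^*$ and $g_i:X\to A_i$.
\end{itemize}
We omit the index $K/K$. These groups are functorial for homomorphisms and for arbitrary field extensions, and have norm maps for finite extensions. The map $h_n$ sends $\{x_1,\ldots,x_m\}_{E/K}$ to the corestriction of the cup product of the Kummer classes of the $x_i$ \cite{So}.

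Let $K$ be perfect and let $J_i$ be the Jacobians of pointed curves $C_i$. The exterior product of divisors identifies $K(K;J_1,\ldots,J_m)$ with a direct summand of $\CH_0(C_1\times\ldots\times C_m)$ (\cite{RS}, 2.2 and 2.4.1). On this summand $h_n$ has the same kernel as the cycle class map modulo $n$ (\cite{Ya}, \S2).

For $1\le r\le\infty$ we call $z\in K_m(K;A)$ a {\it phantom of level $r$} if $\ell z=0$, $z$ is not divisible by $\ell$, and $h_{\ell^s}(z)=0$ for all integers $1\le s\le r$. Since $\ell z=0$, we then have $h_n(z)=0$ whenever $\ord_\ell(n)\le r$. In particular a phantom of level $\infty$ is an $\ell$-phantom.

\paragraph{Fixed points and zero-cycles}
A {\it valued field} is a field $F$ with a non-trivial non-archimedean absolute value, and $\hat F$ is its completion. Let $k$ be a complete perfect valued field. For a $k$-variety $V$ let $V^\an$ be the Berkovich space of $V$ over the completion of $\bar k$. It contains $V(\bar k)$, and $\Gamma_k$ acts on it.

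Let $G$ be a finite $\ell$-group and $\chi:\Gamma_k\to G$ a surjection. Let $Y$ be a topological space with an action of $G$, and let $\phi:V^\an\to Y$ be a continuous map with $\phi(gx)=\chi(g)\phi(x)$. For $Z\subseteq Y^G$ and a zero-cycle $z$ on $V$, let $\deg_Z(z)\in\bZ/\ell\bZ$ be the sum of the multiplicities of $z_{\bar k}$ at the points of $\phi^{-1}(Z)$.

\begin{lemma}\label{lem:fixed}
If $V$ is proper and $Z$ is open and closed in $Y^G$, then $\deg_Z$ factors through $\CH_0(V)$.
\end{lemma}

{\em Proof.} Replacing $V$ by the normalization of a curve in it, we may assume that $V$ is a smooth proper curve, not necessarily geometrically connected. We must show $\deg_Z(\dv f)=0$ for $f\in k(V)^*$.

Choose a finite $\Gamma_k$-stable set $S\subset V(\bar k)$ containing the zeros and poles of $f$ and at least three points of each geometric component. The punctured curve has a unique stable skeleton (\cite{BPR}, 4.22). Adding the points of $S$ as the ends of its rays gives a finite graph $\Sigma\subset V^\an$. By uniqueness $\Gamma_k$ acts on $\Sigma$, and it preserves the metric. By the slope formula (\cite{BPR}, 5.15), $-\log|f|$ is affine on each oriented edge $e$, with an integer slope $s(e)$. The sum of the slopes along the edges pointing to a vertex $w$ is $\ord_w(f)$ if $w\in S$, and is $0$ otherwise.

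Let $W$ be the set of vertices in $\phi^{-1}(Z)$. Summing over $W$ gives $\deg_Z(\dv f)=\sum_e s(e)$, where $e$ runs over the edges pointing from the complement of $W$ into $W$. The group $\Gamma_k$ permutes these edges and preserves $s$. So it suffices to show that every orbit has cardinality divisible by $\ell$.

Suppose the stabilizer of $e$ has index prime to $\ell$. Then $\chi$ maps it onto $G$. As it fixes $e$ pointwise, $\phi$ maps the closed edge into $Y^G$. The image is connected and meets $Z$, so it lies in $Z$. This is impossible, because one end of $e$ is not in $W$. \enddemo

\paragraph{Twists}
Suppose that $G$ acts on a projective variety $B$ over $F$, and let $\chi:\Gamma_F\to G$ be a continuous homomorphism. The twist $B^\chi$ has the same geometric points as $B$, with Galois action $b\mapsto\chi(g)(gb)$. Thus $B(F)^G\subseteq B^\chi(F)$. If $F$ is valued, we call $\chi$ {\it inert} if it maps $\Gamma_{\hat F}$ onto $G$.

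\begin{lemma}\label{lem:curve}
Let $C$ be a pointed curve over a valued field $F$, with an action of $G$ and Jacobian $J$. Let $P_0,P_1\in C(F)^G$ and $P=P_0-P_1\in J(F)^G$. Suppose there are $y\in F(C)^G$ and $t>0$ with $|y(P_0)|<t<|y(P_1)|\le\infty$, such that $G$ has no fixed point with $|y|=t$ in the Berkovich space $Y_0$ of $C$ over $\hat F$. If $\chi$ is inert, then $\{P,\ldots,P\}\in K_m(F;J^\chi)$ is not divisible by $\ell$.
\end{lemma}

{\em Proof.} We may extend scalars to the completion $k$ of the perfect closure of $\hat F$, which has the same Galois group as $\hat F$. The set $Z_0=\{|y|<t\}\cap Y_0^G$ is open and closed in $Y_0^G$. It contains $P_0$ and not $P_1$. Apply Lemma \ref{lem:fixed} to $V=(C^\chi)^m$, the natural map $V^\an\to Y_0^m$ and $Z=Z_0^m$. The symbol corresponds to the cycle $(P_0-P_1)\times\ldots\times(P_0-P_1)$, on which $\deg_Z$ takes the value $1$. \enddemo

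We shall mostly use the following curve. Assume $\mu_\ell\subset F$ and put $\rho=|1-\zeta|$, where $\zeta$ generates $\mu_\ell$. Choose $\epsilon\in F$ with $0<|\epsilon|<\rho^\ell$, and let $C$ be the smooth projective curve given by
\begin{equation}\label{eq:curve}
x^\ell=1+\frac{\epsilon}{y(y-1)} .
\end{equation}
The group $\mu_\ell$ acts by multiplication on $x$. The cover $y:C\to\bP^1$ is totally ramified over $0$ and $1$, and we let $P_0,P_1$ be the points above them. They are rational and fixed, and $\ell(P_0-P_1)=\dv(y/(y-1))$. So $\ell P=0$.

Lemma \ref{lem:curve} applies to $C$ with any $t$ such that $|\epsilon|/\rho^\ell<t<1$. Indeed, where $|y|=t$ we have $\prod_i|x-\zeta^i|=|\epsilon|/t<\rho^\ell$. At a fixed point all the factors would be equal, hence less than $\rho$. This contradicts $\rho\le\max(|x-1|,|x-\zeta|)$.

\paragraph{The Galois symbol of a twist}
For a free $\bZ_\ell$-module $N$ of finite rank with a group action, put $N_\infty=N\otimes\QZ$. Let $\beta$ be the connecting map, in continuous cohomology, of $0\to N\to N\otimes\bQ_\ell\to N_\infty\to0$. For the finite group $G$ the map $\beta:H^i(G,N_\infty)\to H^{i+1}(G,N)$ is bijective when $i\ge1$.

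Let $G$ act on an abelian variety $B$ over a field $F_0$. Let $T=T_\ell B$ be the Tate module and put $M=T^{\otimes m}$. Given $Q_1,\ldots,Q_m\in B(F_0)^G$ killed by $\ell$, we regard them as elements of $T_\infty^G$ and put
\begin{equation}\label{eq:xi}
\xi=\beta(Q_1)\cup\ldots\cup\beta(Q_m)\in H^m(G,M).
\end{equation}

\begin{lemma}\label{lem:symbol}
Suppose $\xi=j\beta[u]$, where $j\in\bZ$ and $u$ is an $(m-1)$-cocycle of $G$ with values in $M_\infty$. There is a finite separable extension $F_1/F_0$ with the following property. For every extension $F/F_1$ and every $\chi:\Gamma_F\to G$, the cochain $\chi^*u$ is a cocycle with values in $M^\chi_\infty$, and the image of $\{Q_1,\ldots,Q_m\}\in K_m(F;B^\chi)$ under any $h_{\ell^r}$ is the reduction of $j\beta[\chi^*u]\in H^m(F,M^\chi)$.
\end{lemma}

{\em Proof.} Lift $Q_i$ to $\tilde Q_i\in\ell^{-1}T$. For any group which acts on $T$ and fixes the $Q_i$, consider the cochain $\tilde Q_1\cup d\tilde Q_2\cup\ldots\cup d\tilde Q_m$ with values in $\ell^{-1}M$. Its reduction $w$ modulo $M$ is a cocycle, and $\beta[w]=\beta(Q_1)\cup\ldots\cup\beta(Q_m)$. Moreover $w$ depends only on the action on $\ell^{-1}T/\ell T\cong B[\ell^2]$.

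Let $w_G$ be this cocycle for $G$, and $w_\chi$ the one for the twisted action of $\Gamma_F$. The reduction of $\beta(Q_i)\in H^1(F,T^\chi)$ modulo $\ell^r$ is the Kummer class of $Q_i$. So the Galois symbols are the reductions of $\beta[w_\chi]$.

By assumption $ju=w_G+dv$ for some cochain $v$ of $G$. As $G$ is finite, $u$ and $v$ take values in $\ell^{-s}M/M$ for some $s\ge2$. Put $F_1=F_0(B[\ell^s])$. For $F\supseteq F_1$ the group $\Gamma_F$ acts on $B^\chi[\ell^s]$ and on $\ell^{-s}M^\chi/M^\chi$ through $\chi$. Hence $\chi^*u$ is a cocycle, $w_\chi=\chi^*w_G$ and $j\chi^*u=w_\chi+d(\chi^*v)$. \enddemo

\paragraph{Descent}
The next lemma allows us to enlarge the ground field freely.

\begin{lemma}\label{lem:descent}
Let $F$ be a finite separable extension of an infinite field $K$. Let $A$ be an abelian variety over $F$, and let $z=\{Q_1,\ldots,Q_m\}\in K_m(F;A)$ be a phantom of level $r$. Then $K_m(K;A')$ contains a phantom of level $r$ for some abelian variety $A'$ over $K$. If $A$ is the Jacobian of a pointed curve, $A'$ can be chosen to be one as well.
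\end{lemma}

{\em Proof.} View $F$ inside a separable closure of $K$, and let $\gamma$ run over the $K$-embeddings of $F$ into it. It suffices to find $A'$ and homomorphisms $\iota:A\to A'_F$ and $p:A'_F\to A$ such that $p\iota$ is multiplication by an integer $d$ prime to $\ell$, and $p\circ{}^\gamma\iota=0$ for every $\gamma$ other than the inclusion. Indeed, $z'=\{\iota Q_1,\ldots,\iota Q_m\}_{F/K}$ is then killed by $\ell$ and by every $h_{\ell^s}$ which kills $z$. Its base change $z'_F$ is a sum of symbols indexed by the factors of $F\otimes_KF$, and $p$ kills all of them except the diagonal one. So $p_*(z'_F)=d^mz$, and $z'$ is not divisible by $\ell$. In general the Weil restriction $A'$ of $A$ has the required properties, with $d=1$.

Now let $A$ be the Jacobian of $C$, and let $O\in C(F)$. Choose a large integer $e$ prime to $\ell$. By Bertini's theorem there is an \'etale divisor $D\sim(e-1)O$ not containing $O$. Choose a member of $|eO|$ disjoint from $O+D$. The two divisors define a map $f:C\to\bP^1$ of degree $e$, \'etale over $\infty$, with $f(O)=\infty$. Replace $f$ by $f+c\theta$, where $F=K(\theta)$ and $c\in K$. For all but finitely many $c$, the conjugates ${}^\gamma f$ have pairwise disjoint branch loci.

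Let $C'$ be the Weil restriction of $C$ along $\bP^1_F\to\bP^1_K$. Geometrically it is the fibre product of the curves ${}^\gamma C$ over $\bP^1$. It is smooth, since over each point of $\bP^1$ at most one factor is ramified. The Galois closure of one ${}^\gamma f$ meets the compositum of the others in an unramified cover of $\bP^1_{\bar K}$, which is trivial. So $C'$ is geometrically connected. It has the rational point $({}^\gamma O)_\gamma$.

Let $A'$ be its Jacobian, and let $\iota$ and $p$ be pull-back and push-forward along $C'_F\to C$. Then $p\iota=e^{[F:K]-1}$. For $\gamma$ other than the inclusion, $p\circ{}^\gamma\iota$ is a multiple of $f^*\circ({}^\gamma f)_*$. This factors through the Jacobian of $\bP^1$, so it is zero. \enddemo

\paragraph{The counterexamples}
Let $K$ be a valued field. We assume
\begin{equation}\label{eq:sylow}
\mbox{the Sylow $\ell$-subgroups of $\Gamma_{\hat K}$ are infinite.}
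\end{equation}
This holds for a discrete valuation, as one sees by extracting roots of a uniformizer. So the following proposition contains Theorem \ref{thm:jac}(a). It also gives Theorem \ref{thm:modn}, on taking $\ell\mid n$ and $r\ge\ord_\ell(n)$.

\begin{proposition}\label{prop:main}
Let $r$ be finite if $m=2$, and $r=\infty$ if $m\ge3$. There is a pointed curve over $K$, with Jacobian $J'$, such that $K_m(K;J')$ contains a phantom of level $r$.
\end{proposition}

{\em Proof.} Put $s=r$ if $m=2$, and $s=1$ otherwise. Let $G=\mu_{\ell^{s+1}}$, and extend the absolute value to $F_0=K(G)$. Let $C$ be the curve (\ref{eq:curve}) over $F_0$ and $J$ its Jacobian. We let $G$ act through its quotient $\bar G=\mu_\ell$, and we take $Q_1=\ldots=Q_m=P$ in (\ref{eq:xi}).

The class $\xi$ is inflated from $H^m(\bar G,M)$. By periodicity, every element of this group has the form $\bar\eta\cup b$, where $\bar\eta$ generates $H^2(\bar G,\bZ)$ and $b\in H^{m-2}(\bar G,M)$. The inflation of $\bar\eta$ to $H^2(G,\bZ)=\Hom(G,\bQ/\bZ)$ is divisible by $\ell^s$. Hence $\xi$ is divisible by $\ell^s$. If $m\ge3$ then $\ell b=0$, so $\xi=0$. By Lemma \ref{lem:symbol} there is a finite separable extension $F_1/F_0$ such that $\{P,\ldots,P\}\in K_m(F;J^\chi)$ is killed by $h_{\ell^i}$ for all $i\le r$, whatever $F\supseteq F_1$ and $\chi$ may be.

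Extend the absolute value to $F_1$. By (\ref{eq:sylow}) some finite separable extension of $\hat F_1$ has a cyclic extension of degree $\ell$. By Krasner's lemma it is of the form $\hat F$ with $F/F_1$ finite and separable. As $\hat F^{*\ell}$ is open, there is $a\in F^*$ which is not an $\ell$-th power in $\hat F$. The Kummer character $\chi:\Gamma_F\to G$ of $a$ is inert. By Lemma \ref{lem:curve} our symbol is a phantom of level $r$ on the Jacobian of $C^\chi$. Lemma \ref{lem:descent} finishes the proof. \enddemo

For $\ell=2$ there is an example which needs no descent.

\begin{proposition}\label{prop:example}
Let $E$ be the elliptic curve $y^2=x(x+2)(x+18)$ over $\bQ$, and let $P=(0,0)$. Then $\{P,P\}$ is a non-zero element of the kernel of
\[
h_2:K(\bQ;E,E)/2\lra H^2(\bQ,E[2]\otimes E[2]).
\]
For $m\ge3$ the symbol $\{P,\ldots,P\}\in K_m(\bQ;E)$ is a $2$-phantom. Both statements remain true over $\bQ_3$.
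\end{proposition}

{\em Proof.} The curve $E$ is the twist of $E_0: y^2=x(x+1)(x+9)$ by the character of $\bQ(\sqrt2)$, which is inert at $3$. Apply Lemma \ref{lem:curve} to $E_0$ with $G=\{\pm1\}$, the points $(0,0)$ and $\infty$, the invariant function $x$ and $t=|3|_3$. Where $|x|=t$ we have
\[
|y/x-1|\,|y/x+1|=|x+9+9/x|<1.
\]
At a fixed point the two factors would be equal, which gives $|2|<1$, a contradiction. So none of the symbols is divisible by $2$, even over $\bQ_3$.

The functions $x+2$ and $x+18$ identify the Kummer class of $P$ with $(2,18)\in(\bQ^*/\bQ^{*2})^2$. Hence each component of $h_2(\{P,P\})$ is the quaternion algebra $(2,2)$, which is split. For $m\ge3$ restriction from $\bQ$ to $\bR$ is injective on $H^m$ (\cite{Mi}, I.4.10). The point $P$ lies in the identity component of $E(\bR)$, which is divisible. So all the Galois symbols vanish. \enddemo

\begin{remark}\rm
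For complete fields, (\ref{eq:sylow}) is necessary and sufficient for the conjecture to fail modulo powers of $\ell$. Indeed, suppose that a Sylow $\ell$-subgroup of $\Gamma_K$ is finite, with fixed field $R\subseteq\bar K$. By a norm argument it suffices to prove injectivity over $R$. By the theorem of Artin and Schreier, $R$ is algebraically closed, or $R$ is real closed and $\ell=2$. In the first case the $K$-groups are divisible. In the second, $K(R;A_1,\ldots,A_m)/2^r$ is a quotient of $\bigotimes_i\hat H^0(R,A_i)=\bigotimes_iH^1(R,T_2A_i)$. Each $T_2A_i$ is a sum of trivial, sign and regular representations, and only the sign representations contribute. The cup product of their generators is non-zero modulo $2$, so $h_{2^r}$ is injective.
\end{remark}

\section{Counterexamples to the $\ell$-adic form of the conjecture}\label{sec:limit}

By Proposition \ref{prop:main} only the case $m=2$ of Theorems \ref{thm:ab} and \ref{thm:jac} remains.

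\paragraph{Powers of a Tate curve}
Let $G=(\bZ/\ell\bZ)^2$, and let $I\subset\bZ[G]$ be the augmentation ideal. Put
\[
\Lambda_1=\bZ[G]\Big/\bZ\sum_{g\in G}g,\qquad \Lambda_2=I^{\otimes4}.
\]
For $H\subseteq G$, dimension shifting gives $H^1(H,\Lambda_1)=\Hom(H,\bQ/\bZ)$ and $H^1(H,\Lambda_2)=\hat H^{-3}(H,\bZ)=H_2(H,\bZ)$, compatibly with corestriction. It also gives
\begin{equation}\label{eq:zero}
H^2(G,\Lambda_1\otimes\Lambda_2)=\hat H^{-1}(G,\bZ)=0.
\end{equation}
Both groups $H^1(G,\Lambda_i)$ are non-zero and killed by $\ell$. The corestriction to them from a proper subgroup $H$ is zero. For $\Lambda_1$ this holds because the restriction is surjective, and for $\Lambda_2$ because $H$ is cyclic.

Let $\bT_i=\Lambda_i\otimes\bR/\bZ$. Compose the boundary map $\bT_i^G\to H^1(G,\Lambda_i)$ with a surjection onto $\bZ/\ell\bZ$. We obtain a locally constant homomorphism $c_i:\bT_i^G\to\bZ/\ell\bZ$ which kills the norms $N_{G/H}(\bT_i^H)$ for all $H\ne G$. Since $\ell$ kills $H^1(G,\Lambda_i)$, there is $\lambda_i\in(\Lambda_i/\ell\Lambda_i)^G$ with $c_i(\lambda_i\otimes\frac1\ell)=1$.

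Let $E$ be an elliptic curve over a valued field $F_0$, such that $E[\ell]\subset E(F_0)$ and $E$ becomes a Tate curve $\bG_m/q^{\bZ}$ over $\hat F_0$. The formula $\tau(u)=\log|u|/\log|q|$ defines a continuous Galois invariant map $\tau:E^\an\to\bR/\bZ$, which is additive on points. The abelian varieties $B_i=\Lambda_i\otimes E$ carry an action of $G$, and $\tau$ induces $G$-equivariant maps $\tau:B_i^\an\to\bT_i$. Choose $Q\in E[\ell]$ with $\tau(Q)=1/\ell$, and put $Q_i=\lambda_i\otimes Q\in B_i(F_0)^G$.

\begin{lemma}\label{lem:tate}
Let $F$ be a valued extension of $F_0$ and let $\chi:\Gamma_F\to G$ be inert. Then $\{Q_1,Q_2\}\in K(F;B_1^\chi,B_2^\chi)$ is not divisible by $\ell$.
\end{lemma}

{\em Proof.} As before we may replace $F$ by a complete perfect field $k$. Let $k'/k$ be finite and $x_i\in B_i^\chi(k')$. Then $\tau x_i$ is fixed by $\chi(\Gamma_{k'})$, which is $G$ if $\ell\nmid[k':k]$. Define
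\[
c(\{x_1,x_2\}_{k'/k})=\left\{\begin{array}{ll}[k':k]\,c_1(\tau x_1)\,c_2(\tau x_2)&\mbox{if $\ell\nmid[k':k]$,}\\ 0&\mbox{otherwise.}\end{array}\right.
\]
This is bilinear and $c(\{Q_1,Q_2\})=1$. It remains to check the relations.

For (R1) let $k''/k'$ be finite and $x_i\in B_i^\chi(k'')$. We may assume $\ell\nmid[k':k]$. With $H=\chi(\Gamma_{k''})$ we have
\[
\tau(N_{k''/k'}x_i)=\frac{[k'':k']}{[G:H]}\,N_{G/H}(\tau x_i).
\]
So $c_i$ of this element is $[k'':k']\,c_i(\tau x_i)$ if $H=G$. If $H\ne G$ it is $0$, and $\ell$ divides $[k'':k']$. This proves (R1).

For (R2) consider $\phi=(\tau g_1,\tau g_2):X^\an\to\bT_1\times\bT_2$. For $j\in\bZ/\ell\bZ$ let $Z_j$ be the set of fixed points $(t_1,t_2)$ with $c_1(t_1)c_2(t_2)=j$. It is open and closed in the fixed locus. The geometric points above a closed point $x$ of $X$ are mapped by $\phi$ onto a single $G$-orbit, and this is a fixed point if $\ell\nmid[k(x):k]$. Therefore
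\[
c(\{g_1(x),g_2(x)\}_{k(x)/k})=\sum_j j\deg_{Z_j}(x).
\]
Now (R2) follows from Lemma \ref{lem:fixed}. \enddemo

{\em Proof of Theorem \ref{thm:ab} for $m=2$.} If $K$ is finitely generated, choose a discrete valuation whose residue field is finitely generated and of characteristic different from $\ell$. If $K$ is local, take its valuation. In both cases $\hat F^*/\hat F^{*\ell}$ has dimension at least $2$ for every finite valued extension $F$ containing $\mu_\ell$. Indeed, a uniformizer and a generator of the finite group of $\ell$-power roots of unity in $\hat F$ are independent. By Kummer theory every such $F$ has an inert $\chi:\Gamma_F\to G$.

An elliptic curve over $K$ with $|j(E)|>1$ satisfies the conditions above over a finite separable extension $F_0$. Note that $\mu_\ell\subset F_0$ by the Weil pairing. Put $B=B_1\times B_2$ and regard $Q_1,Q_2$ as points of $B$. The class (\ref{eq:xi}) lies in the summand $H^2(G,\Lambda_1\otimes\Lambda_2)\otimes(T_\ell E)^{\otimes2}$, so it vanishes by (\ref{eq:zero}). Take $F=F_1$ as in Lemma \ref{lem:symbol}, with $u=0$, and an inert $\chi$. All Galois symbols of $\{Q_1,Q_2\}\in K_2(F;B^\chi)$ vanish. Projecting to the two factors and using Lemma \ref{lem:tate}, we see that this symbol is not divisible by $\ell$. Now apply Lemma \ref{lem:descent}. \enddemo

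\paragraph{Jacobians over $\ell$-adic fields and number fields}
Here we do not make $\xi$ vanish. We choose the twist instead, by counting dimensions.

\begin{proposition}
Let $K$ be a finite extension of $\bQ_\ell$ or of $\bQ$. There is a pointed curve over $K$, with Jacobian $J'$, such that $K_2(K;J')$ contains an $\ell$-phantom.
\end{proposition}

{\em Proof.} Give $F_0=K(\mu_\ell)$ an $\ell$-adic absolute value. Let $J$ be the Jacobian of (\ref{eq:curve}), let $G=\mu_\ell$ and take $Q_1=Q_2=P$. The submodule $N=M^G$ is saturated in $M$ and stable under $\Gamma_{F_0}$. As $G$ is cyclic, $H^2(G,N)\to H^2(G,M)$ is surjective. So $\xi=\beta[u]$ for a homomorphism $u:G\to N_\infty$. Let $F_1$ be as in Lemma \ref{lem:symbol}, and so large that $\Gamma_{F_1}$ fixes the values of $u$.

Let $F\supseteq F_1$ and $\chi\in\Hom(\Gamma_F,G)=F^*/F^{*\ell}$. The module $N$, with its untwisted Galois action, is a submodule of $M^\chi$. By Lemma \ref{lem:symbol} the Galois symbols of $\{P,P\}\in K_2(F;J^\chi)$ are images of the reductions $\omega_r(\chi)\in H^2(F,N/\ell^r)$ of
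\[
\omega(\chi)=\beta[u\circ\chi]\in H^2(F,N).
\]
The map $\omega$ is additive in $\chi$, so $\ell\omega(\chi)=0$. By Lemmas \ref{lem:curve} and \ref{lem:descent} it suffices to find a finite valued extension $F/F_1$ and an inert $\chi$ with $\omega_r(\chi)=0$ for all $r$.

Choose $F$ with $[\hat F:\bQ_\ell]\ge\rank N$. By local duality $H^2(\hat F,N)$ is a $\bZ_\ell$-module with at most $\rank N$ generators. So its subgroup killed by $\ell$ has dimension at most $\rank N$. On the other hand $\hat F^*/\hat F^{*\ell}$ has dimension $[\hat F:\bQ_\ell]+2$. Hence $\omega$ kills a non-trivial character of $\Gamma_{\hat F}$. This proves the local case.

Now let $F$ be a number field, which we may take totally imaginary, and let $v$ be the chosen place. Choose $a\in F^*$ whose Kummer character $\chi$ restricts to the character just found. Let $S$ be a finite set of places containing those above $\ell$ and $\infty$ and those where $N$ or $\chi$ is ramified. Choose $b\in F^*$ such that $b$ is an $\ell$-th power at $v$ and $b/a$ is an $\ell$-th power at the other places of $S$. Put $F'=F(b^{1/\ell})$.

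Then $v$ splits in $F'$, and $\chi$ becomes trivial at all places above $S\setminus\{v\}$. So the class $\omega_r=\omega_r(\chi)\in H^2(F',N/\ell^r)$ vanishes at all places above $S$. At any other place it is inflated from the Galois group of the residue field, so it vanishes there too. Thus $\omega_r$ lies in the group $\Sha^2(F',N/\ell^r)$ of locally trivial classes.

Let $F''/F'$ be a cyclic extension of degree $\ell$ which is split at all places above $S$ and ramified at some other place. It exists by Kummer theory and weak approximation. The character $\chi$ is still inert over $F''$ at the places above $v$. We claim that every $\omega_r$ vanishes over $F''$.

Put $N^*=\Hom(N/\ell^r,\mu_{\ell^r})$ and let $L/F'$ be its splitting field. It is unramified outside $S$, so $\Delta=\Gal(L/F')=\Gal(LF''/F'')$. Let $s\in\Sha^1(F'',N^*)$. By Chebotarev's theorem $s$ is inflated from a class $s_0\in H^1(\Delta,N^*)$, and $s_0$ vanishes on all cyclic subgroups of $\Delta$. It also vanishes on the decomposition groups of the places of $F'$ above $S$, as these split in $F''$. All other decomposition groups are cyclic. Hence $s_0\in\Sha^1(F',N^*)$ and $s=\res s_0$. For the Poitou--Tate pairing we obtain
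\[
\langle\res\omega_r,s\rangle=\langle\omega_r,\cor\res s_0\rangle=\langle\ell\omega_r,s_0\rangle=0.
\]
This pairing is perfect (\cite{Mi}, I.4.10), so $\res\omega_r=0$. \enddemo

\paragraph{The remaining case}
The next result completes the proof of Theorem \ref{thm:jac}. When $J_1$ and $J_2$ have potentially good reduction it follows from a theorem of Esnault and Wittenberg (\cite{EW}, 3.1). Like theirs, our proof rests on the work of Saito and Sato.

Let $K$ be a finite extension of $\bQ_p$ with $p\ne\ell$, and let $X$ be a smooth projective geometrically connected surface over $K$. Suppose $X$ has a regular projective flat model $\cX$ whose reduced special fibre has simple normal crossings. We use three facts.
\begin{itemize}
\item[(i)] The group $A_0(X)$ of zero-cycle classes of degree $0$ is the sum of a finite group and an $\ell$-divisible group (\cite{SS}, 0.3).
\item[(ii)] A class in $H^3(K(X),\QZ(2))$ with trivial residues at all points of codimension $1$ of $\cX$ is zero (\cite{SS}, 0.8).
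\item[(iii)] An element of $\Br(X)$ of $\ell$-power order which is orthogonal to $\CH_0(X)$ lies in $\Br(\cX)$ \cite{CTS}.
\end{itemize}

\begin{proposition}
Let $J_1,J_2$ be the Jacobians of pointed curves $C_1,C_2$ over $K$. If $z\in K(K;J_1,J_2)$ is killed by $h_{\ell^r}$ for all $r$, then $z$ is divisible by every power of $\ell$.
\end{proposition}

{\em Proof.} Put $X=C_1\times C_2$ and choose $O=(O_1,O_2)\in X(K)$. Let $e_i:X\to X$ replace the $i$-th coordinate by $O_i$, and put $\pi=(1-e_1^*)(1-e_2^*)$. For $\Lambda=\bZ/\ell^r\bZ$ or $\QZ$, the Bloch--Ogus spectral sequence \cite{BO} gives an exact sequence
\[
H^3(X,\Lambda(2))\to H^3_\nr(X,\Lambda(2))\to\CH_0(X)\otimes\Lambda\to H^4(X,\Lambda(2)).
\]
The idempotent $\pi$ acts on it. It is the identity on the third term, because the $e_i$ factor through curves.

We claim that $U=\pi H^3_\nr(X,\QZ(2))$ is killed by some $\ell^s$. Granting this, lift the class of $z$ modulo $\ell^{r+s}$ to $\pi H^3_\nr(X,\bZ/\ell^{r+s}\bZ(2))$. By the theorem of Merkurjev and Suslin \cite{MS} the groups with finite coefficients embed into $U$, and reduction from level $r+s$ to level $r$ becomes multiplication by $\ell^s$. So the reduction of the lift is zero, and $z$ vanishes in $\CH_0(X)/\ell^r$. As $K(K;J_1,J_2)$ is a direct summand, the proposition follows.

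To prove the claim we may replace $K$ by a finite extension. So we assume that $C_1$ and $C_2$ have regular split semistable models with smooth components. Blowing up the singular points of their product gives a model $\cX$ as above. The components $Y_j$ of its special fibre are birational to products of curves, so $T_\ell\Br(Y_j)=0$ by Tate's theorem \cite{Ta}.

By (i) the group $\CH_0(X)\otimes\QZ\cong\QZ$ injects into $H^4(X,\QZ(2))$. Thus $U$ is a quotient of $\pi H^3(X,\QZ(2))$. In the latter group the image of $\pi H^3(X,\bQ_\ell(2))$ has finite index. It suffices to show that this image dies in $U$.

Put $W=H^1(\bar C_1,\bQ_\ell)\otimes H^1(\bar C_2,\bQ_\ell)(1)$. Since $J_i(K)$ has finite torsion, the Hochschild--Serre spectral sequence gives
\[
\pi H^2(X,\bQ_\ell(1))=H^0(K,W),\qquad \pi H^3(X,\bQ_\ell(2))=H^1(K,W(1)).
\]
On $W$ the inertia group ${\cal I}$ acts unipotently, Frobenius acts semisimply, and the monodromy filtration is the weight filtration centred at $0$. Indeed the corresponding statements hold for each factor (\cite{Gr}, \cite{Ta}). So $W\otimes\bar\bQ_\ell$ is a direct sum of representations $W'$ for which $W'^{\cal I}$ and $W'_{\cal I}$ are lines of weights $1-j$ and $j-1$, where $j=\dim W'$. Now $H^1(K,W'(1))$ is an extension of the Frobenius invariants of $W'_{\cal I}$ by the Frobenius coinvariants of $W'^{\cal I}(1)$. It is therefore zero unless $W'$ is trivial. In that case it is spanned by the class $(\varpi)$ of a uniformizer. Hence every element of $\pi H^3(X,\bQ_\ell(2))$ has the form $\ell^{-r}\alpha\cup(\varpi)$ with $\alpha\in\pi H^2(X,\bZ_\ell(1))$.

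Let $(\alpha_r)\in T_\ell\Br(X)$ be the image of $\alpha$. It vanishes at $O$, because $\alpha=\pi\alpha$. Pairing with it defines a homomorphism $A_0(X)\to\bZ_\ell$, which is zero by (i). By (iii) we have $(\alpha_r)\in T_\ell\Br(\cX)$, so $\alpha_r$ restricts to zero on every $Y_j$. The residue of $\alpha_r\cup(\varpi)$ along $Y_j$ is a multiple of this restriction, and there are no residues on $X$. By (ii) the class $\alpha_r\cup(\varpi)$ vanishes in $H^3(K(X),\QZ(2))$. This proves the claim. \enddemo

\end{document}
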